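\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf R}
\newcommand{\bfS}{\mathbf S}
\newcommand{\e}{\mathrm{e}}
\newcommand{\1}{\mathbf 1}
\newcommand{\E}{\operatorname{\mathbf{E}}}
\renewcommand{\P}{\operatorname{\mathbf{P}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\conv}{\mathbf{conv}}
\newcommand{\rad}{\mathrm{rad}_2}
\newcommand{\Cn}{\mathcal C_n}
\newcommand{\A}{\mathsf A^\star}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Sharp constants for metric projections]{Reverse H\"older inequalities for metric projections:\\ sharp constants and log-concave measures}
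\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the best constant in the $L^q$--$L^p$ inequality for the norm of the metric projection onto a closed convex set $C\subset\R^n$ containing the origin. For spherical and Gaussian measure, Pathak found this constant up to a universal factor. We find it up to a factor $1+o(1)$ as $n\to\infty$, in every regime of the exponents in which it is unbounded. For example, a standard Gaussian vector satisfies
$\E|\Pi_C(G)|^2\leq(\frac14+o(1))\sqrt{n/\log n}\,(\E|\Pi_C(G)|)^2$, and $\frac14$ is optimal. For $q=n^{o(1)}$, we also obtain the asymptotically sharp constant for every isotropic log-concave measure, in terms of its one-dimensional marginals. For fixed exponents, the Gaussian measure has asymptotically the smallest constant in this class, and a product of exponential laws has the largest.
\end{abstract}

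\maketitle

\section{Introduction}

Write $\Cn$ for the family of closed convex subsets of $\R^n$ containing the origin, and $|\cdot|$ for the Euclidean norm. For $C\in\Cn$, let $\Pi_C(x)$ be the point of $C$ nearest to $x$, and put
\[
f_C(x)=|\Pi_C(x)|.
\]
When $x$ is a noise vector, $f_C(x)$ is the error of least squares under a convex constraint~\cite{Cha14}. Its Gaussian moments also enter integral formulas for the Gaussian width~\cite{PZ26}.

Let $\|\cdot\|_r$ denote the $L^r$ norm of a random variable. Given $X\sim\mu$ and $1\leq p<q\leq\infty$, the best constant in the reverse H\"older inequality for metric projections is
\[
\A_{p,q}(\mu)=\sup_{C\in\Cn}\frac{\|f_C(X)\|_q}{\|f_C(X)\|_p},
\]
where only sets with a positive and finite denominator are admitted. Set $\tau=\frac12(1-\frac pq)$. For the uniform measure $\sigma_{n-1}$ on $\bfS^{n-1}$ and the standard Gaussian measure $\gamma_n$, Pathak~\cite[Theorems 1.1 and 1.2]{Pat26} proved that
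\begin{equation}\label{eq:pathak}
\begin{gathered}
\A_{p,q}(\sigma_{n-1})\simeq\bigg(\frac{n}{(p\wedge n)\log(\e\frac{n}{q\wedge n})}\bigg)^{\tau},\\
\A_{p,q}(\gamma_n)\simeq\sqrt{\frac{q\vee n}{p\vee n}}\;\A_{p,q}(\sigma_{n-1})\qquad(q<\infty).
\end{gathered}
\end{equation}
Here and below, $\lesssim$, $\simeq$ and $O(\cdot)$ hide universal constants unless we say otherwise. We write $a\sim b$ when $a/b\to1$ as $n\to\infty$; the exponents $p$ and $q$ may depend on $n$.

In this paper we replace~\eqref{eq:pathak} by asymptotic equalities, and we solve the same problem for measures that are not rotation invariant.

\subsection{Sharp constants on the sphere and in Gauss space}
The leading constant in our first result is
\begin{equation}\label{eq:kappa}
\kappa_{p,q}=\max_{w>0}\frac{w^{1/q}}{(1+w)^{1/p}}
=\Big(\frac pq\Big)^{1/q}\Big(1-\frac pq\Big)^{1/p-1/q}.
\end{equation}
The maximum is attained at $w=p/(q-p)$.

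\begin{theorem}[Sharp constant for $q\ll n$]\label{thm:small}
Let $\mu\in\{\sigma_{n-1},\gamma_n\}$ and $1\leq p<q$. If $L=\log(n/q)$ exceeds a universal constant, then
\[
\A_{p,q}(\mu)=\Big(1+O\Big(\frac{\log L}{L}\Big)\Big)\,\kappa_{p,q}\,\Big(\frac{n}{p\log(n/q)}\Big)^{\tau}.
\]
\end{theorem}

For instance, $\kappa_{1,2}=\frac12$, so $\A_{1,2}(\mu)^2\sim\frac14\sqrt{n/\log n}$. The order of the error term cannot be improved; see Remark~\ref{rem:error}.

Once $q$ is of order $n$, the two measures have different constants. Let $Z$ be a standard Gaussian variable. For $\alpha\geq0$ and $b>0$, define
\[
g_{\alpha,b}(z)=\sqrt{\alpha^2b^2+(z-\alpha)_+^2},\qquad
m_p(b)=\min_{\alpha\geq0}\|g_{\alpha,b}(Z)\|_p .
\]

\begin{theorem}[Sharp constant for $p\ll n\lesssim q$]\label{thm:large}
Let $1\leq p<q\leq\infty$, and suppose that $p/n\to0$ and $n/q\to\nu\in[0,\infty)$. Then
\[
\A_{p,q}(\sigma_{n-1})\sim\sqrt n\,\sup_{0<b<1}\frac{b\,(1-b^2)^{\nu/2}}{m_p(b)},
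\]
and, if $\nu>0$,
\[
\A_{p,q}(\gamma_n)\sim\sqrt n\,\sup_{b>0}\frac{b\,\e^{-\nu b^2/2}}{m_p(b)}.
\]
\end{theorem}

For instance,
\[
\A_{2,\infty}(\sigma_{n-1})^2\sim\frac{n}{\min_{\alpha\geq0}\{\alpha^2+\E(Z-\alpha)_+^2\}}\approx2.56\,n,
\]
while a ray gives only $2n$. For still larger exponents, a ray is asymptotically extremal.

\begin{theorem}[Sharp constant for very large exponents]\label{thm:ray}
Let $1\leq p<q\leq\infty$.
\begin{enumerate}[label=(\roman*)]
\item If $p/n\to\infty$, then $\A_{p,q}(\sigma_{n-1})\to1$.
\item If $q<\infty$ and $q/n\to\infty$, then $\A_{p,q}(\gamma_n)\sim\|Z_+\|_q/\|Z_+\|_p$.
\end{enumerate}
\end{theorem}

After passing to subsequences, these three theorems cover all exponents except $p\simeq n$ on the sphere and $p\simeq q\simeq n$ in Gauss space. In the excluded cases, $\A_{p,q}$ is bounded by~\eqref{eq:pathak}. Thus $\A_{p,q}$ is determined up to a factor $1+o(1)$ whenever it tends to infinity.

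\subsection{Sharp constants for log-concave measures}
Let $Y\sim\mu$ be log-concave and isotropic, that is, centered with identity covariance. For $u\in\bfS^{n-1}$, let $Q_u$ be the number with $\P\{\ip Yu\geq Q_u\}=n^{-p/2}$, and put
\[
t_p(\mu)=\inf_{u\in\bfS^{n-1}}Q_u .
\]
The next result shows that the constant is governed by the direction in which $\mu$ has the \emph{lightest} tail.

\begin{theorem}[Sharp constant for log-concave measures]\label{thm:lc}
There are universal constants $K$ and $n_0$ such that, for $n\geq n_0$, every isotropic log-concave measure $\mu$ on $\R^n$, and $1\leq p<q\leq n^{1/3}$,
\[
1-K\frac{\log\log n}{\log n}\;\leq\;
\frac{\A_{p,q}(\mu)}{\kappa_{p,q}\,\big(n/t_p(\mu)^2\big)^{\tau}}
\;\leq\;1+K\frac{\log(q\log n)}{\log n}.
\]
\end{theorem}

This is an asymptotic equality when $q=n^{o(1)}$, and it gives the order of $\A_{p,q}(\mu)$ throughout the stated range. It also identifies the best and the worst measures.

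\begin{corollary}[Extremal measures]\label{cor:extremal}
Fix $1\leq p<q<\infty$, and let $n\to\infty$.
\begin{enumerate}[label=(\roman*)]
\item Over all absolutely continuous probability measures on $\R^n$,
\[
\inf_\mu\A_{p,q}(\mu)\sim\A_{p,q}(\gamma_n)\sim\kappa_{p,q}\Big(\frac n{p\log n}\Big)^\tau .
\]
\item Over isotropic log-concave measures, $\sup_\mu\A_{p,q}(\mu)\sim\kappa_{p,q}\,n^\tau$. The product of centered one-sided exponential laws is asymptotically extremal.
\item Over even isotropic log-concave measures, $\sup_\mu\A_{p,q}(\mu)\sim\kappa_{p,q}\,(n/3)^\tau$. The uniform measure on a cube is asymptotically extremal.
\end{enumerate}
\end{corollary}

\begin{remark}[Comparison with earlier work]
Sharp results were known for convex \emph{cones}. Using the Gaussian moment comparison in~\cite{LO99}, Pathak~\cite[Theorem 6.5]{Pat26} showed that a ray maximizes the moment ratio among cones. Kabluchko~\cite[Corollary 1.11]{Kab26} showed that, among cones with one moment prescribed, circular cones maximize all higher moments. For general convex sets we know of no result beyond~\eqref{eq:pathak}.

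Our lower bounds use the family of sets introduced in~\cite{Pat26}, with optimized parameters. The main new work is in the upper bounds. In~\cite{Pat26}, $\|f_C\|_p$ is bounded below in terms of the outradius of $C$ by a dichotomy along meridians, and H\"older interpolation is then applied. We keep the idea of working from a farthest point of $C$. However, both steps lose a constant factor, and the first relies on rotation invariance. We use instead a two-point inequality for $f_C$ (Lemma~\ref{lem:two}) together with concentration of measure. This bounds $f_C$ below \emph{with high probability}, at the sharp level, which is what produces the factor $\kappa_{p,q}$.
\end{remark}

\subsection{Organization}
Section~\ref{sec:prelim} contains pointwise inequalities for projections and the probabilistic facts that we need. Upper bounds are proved in Section~\ref{sec:upper}, lower bounds in Section~\ref{sec:lower}, and Corollary~\ref{cor:extremal} in Section~\ref{sec:cor}. Section~\ref{sec:remarks} discusses the error term and what remains open.

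\section{Preliminaries}\label{sec:prelim}

Throughout the proofs, $n$ is larger than a universal constant. We write $\rad(C)=\sup_{z\in C}|z|$.

\subsection{Properties of metric projections}
The point $y=\Pi_C(x)$ is characterized among the points of $C$ by
\begin{equation}\label{eq:var}
\ip{x-y}{z-y}\leq0\qquad\text{for all }z\in C.
\end{equation}
The maps $\Pi_C$ and $f_C$ are $1$-Lipschitz, and $f_C(x)\leq|x|\wedge\rad(C)$. Since $f_{\lambda C}(\lambda x)=\lambda f_C(x)$ for $\lambda>0$, dilating $\mu$ does not change $\A_{p,q}(\mu)$.

\begin{lemma}\label{lem:known}
Let $C\in\Cn$ and $x\in\R^n$.
\begin{enumerate}[label=(\roman*)]
\item On $(0,\infty)$, the map $r\mapsto f_C(rx)$ is nondecreasing and $r\mapsto f_C(rx)/r$ is nonincreasing.
\item For $R>0$, we have $f_{C\cap RB_2^n}(x)=f_C(x)\wedge R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is~\cite[Lemma 2.2]{Pat26}. By~\cite[Lemma 2.5]{Pat26}, $f_C(x)$ is the unique maximizer on $[0,\infty)$ of the concave function
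\[
r\mapsto\sup_{z\in C\cap rB_2^n}\ip xz-\frac{r^2}2 .
\]
Replacing $C$ by $C\cap RB_2^n$ leaves this function unchanged on $[0,R]$ and makes it decreasing on $[R,\infty)$. This gives (ii).
\end{proof}

The next lemma says that if $f_C(x')$ is small and a nearby point $x$ correlates with a point of $C$, then $f_C(x)$ must be large.

\begin{lemma}[Two-point inequality]\label{lem:two}
Let $C\in\Cn$, $z\in C$, and $x,x'\in\R^n$. Then
\begin{equation}\label{eq:one}
\ip xz+f_C(x)^2\leq(|x|+|z|)\,f_C(x).
\end{equation}
If $\rho=\rad(C)$ is finite, then
\begin{equation}\label{eq:two}
\ip xz\leq(\rho+|x-x'|)\,f_C(x)+(\rho+|x'|)\,f_C(x').
\end{equation}
\end{lemma}

\begin{proof}
Let $y=\Pi_C(x)$. By~\eqref{eq:var}, $\ip xz+|y|^2\leq\ip xy+\ip yz$, which implies~\eqref{eq:one}. It also implies
\[
\ip xz\leq(\rho+|x-x'|)\,|y|+\ip{x'}y .
\]
Bound the last term by~\eqref{eq:one}, applied to $x'$ and the point $y\in C$.
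\end{proof}

The function $g_{\alpha,b}$ in Theorem~\ref{thm:large} arises as follows.

\begin{lemma}[Projections near the equator]\label{lem:equator}
Let $u,v$ be orthonormal, $b>0$, and $bu\in C\in\Cn$. There is $\alpha\geq0$ such that, for all $x\in\R^n$,
\[
f_C(x)\geq g_{\alpha,b}(\ip xu)-2\Big(1+\frac1b\Big)|x-v|\big(|x-v|+f_C(v)\big).
\]
\end{lemma}

\begin{proof}
Put $y=\Pi_C(x)$, $y'=\Pi_C(v)$, $d=|x-v|$, and $\Delta=2d(d+|y'|)$. Define $\alpha=\ip v{y'}/b$. It does not depend on $x$, and it is nonnegative by~\eqref{eq:var} with $z=0$. We have $|y-y'|\leq d$ and $|y|\leq|y'|+d$. Applying~\eqref{eq:var} at $v$ and at $x$ gives
\[
\ip v{y-y'}\leq\ip{y'}{y-y'}\leq d|y'|,\qquad
\ip v{y'-y}\leq\ip{v-x+y}{y'-y}\leq\Delta .
\]
Applying it at $x$ with $z=bu$ gives
\[
b\ip{x-y}u\leq\ip xy\leq\ip vy+d|y|\leq\alpha b+\Delta .
\]
Hence $\ip yv\geq\alpha b-\Delta$ and $\ip yu\geq\ip xu-\alpha-\Delta/b$. The claim follows from $|y|^2\geq\ip yv_+^2+\ip yu_+^2$ and the triangle inequality in $\R^2$.
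\end{proof}

For a unit vector $u$, $0\leq a<1$ and $b>0$, we use the sets
\[
C(a,b)=b\conv(aB_2^n,u)
\]
of~\cite{Pat26}. The following is a variant of~\cite[Lemma 4.3]{Pat26} that holds on all of $\R^n$.

\begin{lemma}\label{lem:cap}
Write $x=x_1u+x^\perp$ with $x^\perp\perp u$, and put
\[
\beta(x)=\sqrt{1-a^2}\,x_1-a|x^\perp|,
\]
so that $\beta(x)>0$ if and only if $x_1>a|x|$. Then
\[
f_{C(a,b)}(x)\leq\sqrt{a^2b^2+\beta(x)_+^2}\,,
\]
and $f_{C(a,b)}(x)=b$ whenever $\beta(x)\geq b$.
\end{lemma}

\begin{proof}
Write $x^\perp=|x^\perp|v$ for a unit vector $v\perp u$. The vectors $w=au+\sqrt{1-a^2}\,v$ and $w'=\sqrt{1-a^2}\,u-av$ are orthonormal, and $\beta(x)=\ip x{w'}$. By symmetry, the projection $y$ of $x$ lies in the half-plane $\R u+\R_+v$. There, $C(a,b)$ is the union of a half-disc of radius $ab$ and the triangle with vertices $0$, $abw$, $bu$.

If $|y|>ab$, then $y$ lies in the triangle, so $0\leq\ip yw\leq ab$ and $\ip y{w'}>0$. Taking $z=\ip yww$ in~\eqref{eq:var} gives $\ip y{w'}\leq\beta(x)$. This proves the first claim.

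If $\beta(x)\geq b$, then $\sqrt{1-a^2}\,(x_1-b)\geq a|x^\perp|$, that is, $x_1-b\geq a|x-bu|$. Hence $y=bu$ satisfies~\eqref{eq:var} for all $z\in abB_2^n$, and so for all $z\in C(a,b)$.
\end{proof}

\subsection{Properties of spherical and Gaussian measure}
Let $G\sim\gamma_n$ and $\theta=G/|G|$. We call $X$ a \emph{model vector} if $X=\theta$ or $X=G/\sqrt n$. In both cases $\E|X|^2=1$, and the one-dimensional marginals are log-concave. By concentration of measure~\cite{Led01},
\begin{equation}\label{eq:conc}
\|\varphi(X)-\E\varphi(X)\|_r\lesssim\sqrt{r/n}\qquad\text{for $1$-Lipschitz $\varphi$ and $r\geq1$}.
\end{equation}

Write $X=X_1e_1+X^\perp$, and put $V=X^\perp/|X^\perp|$ and $D=|X-V|$. Then $V$ is independent of $(X_1,|X^\perp|)$, and $D^2=X_1^2+(|X^\perp|-1)^2$. Since $D\leq2|X_1|+\big||X|-1\big|$, inequality~\eqref{eq:conc} gives
\begin{equation}\label{eq:D}
\|X_1\|_r\leq\|D\|_r\lesssim\sqrt{r/n}.
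\end{equation}
Also, $\P\{|X^\perp|\leq2\mid X_1\}\geq\frac34$.

The density of $\theta_1$ is $c_n(1-s^2)^{(n-3)/2}$ with $c_n\simeq\sqrt n$. Integrating this density, or the Gaussian one, gives
\begin{equation}\label{eq:tail}
\log\P\{X_1\geq s\}=-\frac{ns^2}2+O\big(ns^4+\log(2s\sqrt n)\big),\qquad\frac1{\sqrt n}\leq s\leq\frac12 .
\end{equation}
(For the lower bound, integrate over $[s,s+\frac1{2ns}]$.) In particular, if $p<q$ and $L=\log(n/q)$ is large, then
\begin{equation}\label{eq:tailL}
\P\big\{X_1\geq\sqrt{pL'/n}\big\}^{1/p}=\e^{-L'/2}L^{O(1)}\qquad\text{for }L/2\leq L'\leq2L .
\end{equation}

By the independence of $\theta$ and $|G|$,
\[
\|\sqrt n\,\theta_1-G_1\|_p=\|\theta_1\|_p\,\big\|\sqrt n-|G|\big\|_p\lesssim p/\sqrt n .
\]
Since $g_{\alpha,b}$ is $1$-Lipschitz, it follows that, uniformly in $\alpha$ and $b$,
\begin{equation}\label{eq:couple}
\sqrt n\,\|g_{\alpha/\sqrt n,\,b}(X_1)\|_p=\|g_{\alpha,b}(Z)\|_p+O(p/\sqrt n).
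\end{equation}
The function $m_p$ is nondecreasing. Since $\|g_{\alpha,b}(Z)\|_p\geq\max\{\alpha b,\|Z_+\|_p-\alpha\}$, it satisfies
\begin{equation}\label{eq:m}
\frac b{1+b}\|Z_+\|_p\leq m_p(b)\leq\|Z_+\|_p\simeq\sqrt p .
\end{equation}

\begin{lemma}\label{lem:iso}
For a model vector $X$, a set $C\in\Cn$ with $\rho=\rad(C)\in(0,\infty]$, and $1\leq q\leq\infty$,
\[
\|f_C(X)\|_q\leq2\|f_C(X)\|_1+\|\rho\wedge(X_1)_+\|_q .
\]
\end{lemma}

\begin{proof}
Let $M$ be a median of $f_C(X)$, so that $M\leq2\|f_C(X)\|_1$. As $f_C\leq\rho$, it suffices to show that
\[
\P\{f_C(X)>M+s\}\leq\P\{X_1>s\}\qquad\text{for }s\geq0 .
\]
In Gauss space this is the isoperimetric inequality. On the sphere we may assume $s<1$. Suppose that $x$ is at geodesic distance $\vartheta\leq\pi/2$ from a unit vector $x'$ with $f_C(x')\leq M$. By Lemma~\ref{lem:known}(i),
\[
f_C(x)\leq f_C(x'\cos\vartheta)+\sin\vartheta\leq M+\sin\vartheta .
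\]
The claim now follows from L\'evy's isoperimetric inequality.
\end{proof}

\subsection{Properties of log-concave measures}
Let $\xi$ be a centered real random variable with a log-concave density. Its tail $S(s)=\P\{\xi\geq s\}$ is log-concave, and $S(0)\geq1/\e$ by Gr\"unbaum's inequality. Therefore
\begin{equation}\label{eq:interp}
S(\lambda s)\geq\e^{-(1-\lambda)}S(s)^\lambda\qquad\text{for }s\geq0,\ 0<\lambda<1 .
\end{equation}
If $\xi$ has variance $1$, then its density is at most $1$ and $\E\xi^4\lesssim1$. See~\cite[Section 5]{LV07} for these facts. In particular $S(\frac14)\geq\frac1\e-\frac14$, so $t_p(\mu)\geq\frac14$ for every isotropic log-concave $\mu$.

Klartag~\cite{Kla23} proved that the Poincar\'e constant of such a measure is $O(\log n)$. By the theorem of Gromov and Milman~\cite{GM83}, a vector $Y\sim\mu$ therefore satisfies
\begin{equation}\label{eq:kls}
\|\varphi(Y)-\E\varphi(Y)\|_r\lesssim r\sqrt{\log n}\qquad\text{for $1$-Lipschitz $\varphi$ and $r\geq1$}.
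\end{equation}
The logarithm has recently been removed (see~\cite{BKL26}), but we do not need this.

\section{Proofs of upper bounds}\label{sec:upper}

We first prove two lower bounds for $f_C$ in terms of $\rad(C)$: one for small sets and general measures, and one for large sets and model vectors. When there is no ambiguity, we write $f$ for $f_C(X)$.

\subsection{Lower bounds on the norm of projections}\label{sec:setting}
Let $X$ be a centered random vector in $\R^n$ with $\E|X|^2=1$, whose one-dimensional marginals have log-concave densities. Let $\ell$ exceed a sufficiently large universal constant, and put
\[
\delta=\e^{-\ell},\qquad\eta=\frac{2\log\ell}{\ell}.
\]
For $p,r\geq1$ and $t>0$, consider the conditions
\begin{align}
\|\varphi(X)-\E\varphi(X)\|_{r\ell}&\leq\delta/\ell&&\text{for all $1$-Lipschitz $\varphi$},\tag{$\mathrm C_r$}\\
\P\{\ip Xu\geq t\}&\geq\delta^p&&\text{for all $u\in\bfS^{n-1}$}.\tag{$\mathrm T$}
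\end{align}

\begin{proposition}[Dichotomy for small sets]\label{prop:dichotomy}
Assume $(\mathrm C_p)$ and $(\mathrm T)$. Then $t<\delta$, and every $C\in\Cn$ with $0<\rho=\rad(C)\leq2\delta$ satisfies at least one of the following:
\begin{enumerate}[label=(\roman*)]
\item $\P\{f\leq(1-3\eta)\rho t\}<\eta$;
\item $\|f\|_p\geq3\ell\rho t$.
\end{enumerate}
In either case, $\|f\|_p\geq\rho t/2$.
\end{proposition}

\begin{proof}
By $(\mathrm C_p)$ and Markov's inequality, every $1$-Lipschitz $\varphi$ satisfies
\begin{equation}\label{eq:markov}
\P\{|\varphi(X)-\E\varphi(X)|\geq\delta\}\leq\ell^{-p\ell}\leq\delta^{2p}.
\end{equation}
Taking $\varphi$ linear and comparing with $(\mathrm T)$ shows that $t<\delta$.

Suppose that (i) fails. Since $\E|X|\leq1$, the closed set
\[
\Sigma=\{x: f_C(x)\leq(1-3\eta)\rho t,\ |x|\leq1+\delta\}
\]
has probability at least $\eta-\delta^{2p}>\delta^{2p}$. Let $\varphi$ be the distance to $\Sigma$. As $\varphi$ vanishes on $\Sigma$, inequality~\eqref{eq:markov} forces $\E\varphi(X)<\delta$. Hence $\P\{\varphi(X)\geq2\delta\}\leq\delta^{2p}$.

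Choose a unit vector $u$ with $\rho u\in C$. By $(\mathrm T)$ and~\eqref{eq:interp}, the set
\[
\Sigma'=\{x:\ip xu\geq(1-\eta)t,\ \varphi(x)<2\delta\}
\]
has probability at least $\e^{-\eta}\delta^{p(1-\eta)}-\delta^{2p}\geq\frac12\delta^{p(1-\eta)}$. For $x\in\Sigma'$, apply~\eqref{eq:two} with $z=\rho u$ and with $x'$ a nearest point of $\Sigma$:
\[
(1-\eta)\rho t\leq4\delta f_C(x)+(1+3\delta)(1-3\eta)\rho t\leq4\delta f_C(x)+(1-2\eta)\rho t .
\]
Thus $f_C\geq\eta\rho t/(4\delta)$ on $\Sigma'$. Since $\delta^{-\eta}=\ell^2$,
\[
\|f\|_p\geq\frac{\eta\rho t}{4\delta}\cdot\frac{\delta^{1-\eta}}2=\frac{\ell\log\ell}4\,\rho t\geq3\ell\rho t ,
\]
which is (ii). The last assertion is clear in both cases.
\end{proof}

\begin{proposition}[Lower bound for large sets]\label{prop:big}
Let $X$ be a model vector, fix $b>0$, and suppose that $p/n\to0$. Uniformly over $C\in\Cn$ with $\rad(C)\geq b$,
\[
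\sqrt n\,\|f\|_p\geq(1-o(1))\,m_p(b).
\]
\end{proposition}

\begin{proof}
After a rotation, $be_1\in C$. Put $\varepsilon=\sqrt{p/n}$, and let implicit constants depend on $b$. Condition on $V=v$, which does not change the law of $(X_1,D)$, and let $F(v)$ be the conditional $L^p$ norm of $f$. By~\eqref{eq:D},
\[
f_C(v)\leq F(v)+\|D\|_p\leq F(v)+O(\varepsilon).
\]
Lemma~\ref{lem:equator}, together with~\eqref{eq:D} and~\eqref{eq:couple}, now gives
\[
F(v)\geq\frac{m_p(b)}{\sqrt n}-O(\varepsilon^2)-O(\varepsilon)F(v).
\]
By~\eqref{eq:m}, $m_p(b)/\sqrt n\gtrsim\varepsilon$. Hence $\sqrt n\,F(v)\geq(1-O(\varepsilon))\,m_p(b)$ for every $v$, and we integrate over $v$.
\end{proof}

\subsection{A general upper bound}
With $r=p/q$, we have $\kappa_{p,q}^p=r^r(1-r)^{1-r}$. Since $r^r\geq\e^{r-1}$,
\begin{equation}\label{eq:kappabounds}
\max\big\{\tfrac12,\,(2\tau/\e)^{2\tau}\big\}\leq\kappa_{p,q}\leq1 .
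\end{equation}

\begin{proposition}\label{prop:general}
Let $X\sim\mu$ be as at the start of Section~\ref{sec:setting}, and let $1\leq p<q<\infty$. Assume $(\mathrm C_q)$, $(\mathrm T)$, and $t^{p/q}\geq\delta^8$. Then
\[
\A_{p,q}(\mu)\leq(1+O(\eta))\,\kappa_{p,q}\,t^{-2\tau}.
\]
\end{proposition}

\begin{proof}
Write $\kappa=\kappa_{p,q}$, and fix $C\in\Cn$ with $\rho=\rad(C)>0$. Condition $(\mathrm C_q)$ implies $(\mathrm C_p)$, so Proposition~\ref{prop:dichotomy} is available.

\medskip\noindent
\underline{Case 1: $\rho\leq2\delta$ and alternative (i) holds.}
Put $a=(1-3\eta)t$ and $h=(f/\rho)\vee a$. Since $\E(f/\rho)^p\geq(1-\eta)a^p$,
\[
\E h^p\leq\E(f/\rho)^p+\eta a^p\leq(1-\eta)^{-1}\E(f/\rho)^p .
\]
It therefore suffices to bound $\|h\|_q/\|h\|_p$. As $h$ takes values in $[a,1]$, we can argue as in Specht's classical inequality for power means~\cite{Spe60}. By the convexity of $s\mapsto s^{q/p}$ on $[a^p,1]$,
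\[
h^q-a^q\leq\frac{h^p-a^p}{1-a^p},\qquad\text{so}\qquad(1-a^p)h^q\leq h^p-d,
\]
where $d=a^p-a^q$. Define $w>0$ by $\E h^p=(1+w)d$. By~\eqref{eq:kappa},
\[
\frac{\|h\|_q}{\|h\|_p}\leq\frac{(wd)^{1/q}}{(1-a)\,((1+w)d)^{1/p}}
\leq\frac{\kappa\,a^{-2\tau}}{1-a}\,(1-a^{q-p})^{-2\tau/p}.
\]
We have $a<\delta=\e^{-\ell}$ and $q-p\geq2\tau$. The logarithm of the last factor is thus at most
\[
-2\tau\log(1-\e^{-2\tau\ell})\leq\frac{2\tau}{\e^{2\tau\ell}-1}\leq\frac1\ell .
\]
This proves the bound in Case 1.

\medskip\noindent
\underline{Case 2: $\rho\leq2\delta$ and alternative (ii) holds.}
Since $\E f^q\leq\rho^{q-p}\E f^p$, inequality~\eqref{eq:kappabounds} gives
\[
\frac{\|f\|_q}{\|f\|_p}\leq(3\ell t)^{-2\tau}\leq(2\tau\ell)^{-2\tau}\kappa\,t^{-2\tau}\leq\e^{1/\ell}\kappa\,t^{-2\tau}.
\]
In the last step we used $s^s\geq\e^{-1/\e}$ for $s>0$.

\medskip\noindent
\underline{Case 3: $\E f\geq\delta$.}
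By $(\mathrm C_q)$, $\|f\|_q\leq\E f+\delta/\ell\leq(1+1/\ell)\|f\|_p$. This suffices, because
\[
\kappa\,t^{-2\tau}\geq\Big(\frac{2\tau}{\e\delta}\Big)^{2\tau}\geq\e^{-\delta}.
\]

\medskip\noindent
\underline{Case 4: $\rho>2\delta$ and $\E f<\delta$.}
By Lemma~\ref{lem:known}(ii), $f_0=f\wedge2\delta$ is the norm of the projection onto a set of outradius $2\delta$. Cases 1 and 2 apply to $f_0$, and $\|f\|_p\geq\|f_0\|_p\geq\delta t$. Where $f\neq f_0$, we have $f-\E f\geq\delta$. Hence
\[
0\leq f-f_0\leq\delta^{1-\ell}|f-\E f|^{\ell},
\]
and $(\mathrm C_q)$ gives $\|f-f_0\|_q\leq\delta\ell^{-\ell}\leq\delta^{11}$. Using $t^{p/q}\geq\delta^8$,
\[
\frac{\|f\|_q}{\|f\|_p}\leq\frac{\|f_0\|_q}{\|f_0\|_p}+\frac{\delta^{10}}t
\leq(1+O(\eta))\,\kappa\,t^{-2\tau}+\delta^2t^{-2\tau}.
\]
Since $\kappa\geq\frac12$, the proof is complete.
\end{proof}

\subsection{Upper bounds on the sphere and in Gauss space}
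In this subsection, $X$ is a model vector.

\begin{proof}[Proof of Theorem~\ref{thm:small} (upper bound)]
Take $\delta=L^2\sqrt{q/n}=L^2\e^{-L/2}$, so that $\ell=L/2-2\log L$. For large $L$, condition $(\mathrm C_q)$ follows from~\eqref{eq:conc}. By~\eqref{eq:tailL}, condition $(\mathrm T)$ holds with
\[
t=\sqrt{p(L-K\log L)/n}
\]
for a universal constant $K$. Finally,
\[
t^{p/q}\geq(p/n)^{p/(2q)}\geq(p/q)^{p/(2q)}\e^{-L/2}\geq\e^{-1-L/2}\geq\delta^8 .
\]
Proposition~\ref{prop:general} gives the claim.
\end{proof}

To treat both parts of Theorem~\ref{thm:large} at once, put $I=(0,1)$ and $\omega(s)=1-s^2$ on the sphere, and $I=(0,\infty)$ and $\omega(s)=\e^{-s^2}$ in Gauss space. Let
\[
N(b)=b\,\omega(b)^{\nu/2},\qquad W=\sqrt n\,\sup_{b\in I}\frac{N(b)}{m_p(b)} .
\]
The theorem asserts that $\A_{p,q}\sim W$. Taking $b=\frac12$ in~\eqref{eq:m} shows that
\begin{equation}\label{eq:W}
W\geq c_\nu\sqrt{n/p}\to\infty ,
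\end{equation}
where $c_\nu>0$ depends only on $\nu$.

\begin{proof}[Proof of Theorem~\ref{thm:large} (upper bound)]
Consider any sequence of nonzero sets $C_n\in\Cn$. Passing to a subsequence, we may assume that $\rho_n=\rad(C_n)\to\rho\in[0,\infty]$.

Suppose first that $\rho=0$, and fix a large $\ell$. For large $n$, we have $\rho_n\leq2\delta$, and $(\mathrm C_p)$ holds by~\eqref{eq:conc}. By~\eqref{eq:tail}, $(\mathrm T)$ holds with $t=c\sqrt{p\ell/n}$ for a universal $c>0$. Proposition~\ref{prop:dichotomy} then gives
\[
\frac{\|f\|_q}{\|f\|_p}\leq\frac{\rho_n}{\rho_nt/2}\lesssim\sqrt{\frac n{p\ell}}.
\]
Since $\ell$ is arbitrary, the ratio is $o(W)$ by~\eqref{eq:W}.

Now suppose that $\rho>0$, and put $N^*=\sup\{N(b):b\in I,\ b<\rho\}\in(0,\infty)$. On $I$, the density of $X_1$ is $O(\sqrt n)\,\omega^{(n-3)/2}$, and $\omega$ is decreasing and integrable. Hence
\[
\|\rho_n\wedge(X_1)_+\|_q\leq O(\sqrt n)^{1/q}\sup_{s\in I,\ s\leq\rho_n}s\,\omega(s)^{(n-5)/(2q)}\leq N^*+o(1),
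\]
where $1/q=0$ if $q=\infty$. By Lemma~\ref{lem:iso} and Proposition~\ref{prop:big}, for each fixed $b\in I$ with $b<\rho$,
\[
\frac{\|f\|_q}{\|f\|_p}\leq2+(1+o(1))\frac{\sqrt n\,N^*}{m_p(b)}\leq2+(1+o(1))\frac{N^*}{N(b)}\,W .
\]
We conclude by~\eqref{eq:W}, choosing $b$ with $N(b)$ arbitrarily close to $N^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ray}]
The lower bounds follow from $\A_{p,q}\geq1$ and from the ray $\R_+e_1$, respectively.

\medskip\noindent
\underline{Part (i).}
By Lemma~\ref{lem:known}(ii), we may assume that $\rho=\rad(C)\leq1$, and that $\rho e_1\in C$. For $|x|=1$, inequality~\eqref{eq:one} with $z=\rho e_1$ reads
\[
(\rho-f_C(x))(1-f_C(x))\leq\rho(1-x_1).
\]
It implies $(1-f_C(x)/\rho)^2\leq1-x_1$. Thus, for $0<\varepsilon<1$, we have $f_C\geq(1-\varepsilon)\rho$ on a cap of measure at least $c_\varepsilon^n$, where $c_\varepsilon>0$. It follows that $\A_{p,q}(\sigma_{n-1})\leq(1-\varepsilon)^{-1}c_\varepsilon^{-n/p}$, which proves (i).

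For (ii), we may pass to a subsequence along which $p/n$ either tends to infinity or stays bounded.

\medskip\noindent
\underline{Part (ii), $p/n\to\infty$.}
Let $\chi=|G|$ and $h(r)=\|f_C(r\theta)\|_p$. Applying the spherical inequality to $C/r$ for each $r>0$, as in~\cite[Section 3.3]{Pat26}, gives
\[
\frac{\|f_C(G)\|_q}{\|f_C(G)\|_p}\leq\A_{p,q}(\sigma_{n-1})\,\frac{\|h(\chi)\|_q}{\|h(\chi)\|_p}.
\]
We bound the last ratio by a standard single-crossing argument. Multiply $h$ by a constant so that $\|h(\chi)\|_p=\|\chi\|_p$. By continuity, $h(r_0)=r_0$ for some $r_0>0$. By Lemma~\ref{lem:known}(i), $h(r)$ always lies between $r$ and $r_0$. The function $\psi(s)=s^q-\frac qpr_0^{q-p}s^p$ decreases on $[0,r_0]$ and increases on $[r_0,\infty)$, so $\psi(h(\chi))\leq\psi(\chi)$. Taking expectations gives $\|h(\chi)\|_q\leq\|\chi\|_q$. Therefore
\[
\A_{p,q}(\gamma_n)\leq\A_{p,q}(\sigma_{n-1})\,\frac{\|\chi\|_q}{\|\chi\|_p}.
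\]
By Stirling's formula, $\|\chi\|_r\sim\sqrt{r/\e}\sim\|Z_+\|_r$ when $r/n\to\infty$. Now apply (i).

\medskip\noindent
\underline{Part (ii), $p/n$ bounded.}
Let $X=G/\sqrt n$, and let implicit constants depend on the bound for $p/n$. Fix a large $K$. If $\rho=\rad(C)\leq K$, we may assume that $\rho e_1\in C$. Then~\eqref{eq:one} gives
\[
\|f\|_p\geq\rho\,\|(\theta_1)_+\|_p\,\Big\|\frac{|X|}{|X|+K}\Big\|_p\gtrsim\frac\rho K\sqrt{\frac pn},
\]
so $\|f\|_q/\|f\|_p\lesssim K\sqrt{n/p}=o(\sqrt{q/p})$. If $\rho>K$, we may assume that $Ke_1\in C$. Then~\eqref{eq:one} gives $f\geq(X_1)_+(1-|X|/K)$, and by the Cauchy--Schwarz inequality,
\[
\|f\|_p\geq(1-O(1/K))\,\|(X_1)_+\|_p .
\]
By Lemma~\ref{lem:iso}, the ratio is at most $2+(1+O(1/K))\|Z_+\|_q/\|Z_+\|_p$. Since $\|Z_+\|_q/\|Z_+\|_p\simeq\sqrt{q/p}\to\infty$ and $K$ is arbitrary, (ii) follows.
\end{proof}

\subsection{Upper bound for log-concave measures}

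\begin{proof}[Proof of Theorem~\ref{thm:lc} (upper bound)]
Put $X=Y/\sqrt n$, $L=\log n$, and $\delta=qL^3/\sqrt n$. Then $\ell=L/2-\log(qL^3)$ lies in $[L/7,L/2]$, and $(\mathrm C_q)$ follows from~\eqref{eq:kls}. Let
\[
\lambda=\frac{p\ell-1}{pL/2-1}\in\Big[\frac14,1\Big),\qquad t=\frac{\lambda\,t_p(\mu)}{\sqrt n}.
\]
By~\eqref{eq:interp}, every unit vector $u$ satisfies
\[
\P\{\ip Xu\geq t\}\geq\e^{-(1-\lambda)}n^{-\lambda p/2}=\delta^p ,
\]
which is $(\mathrm T)$. Moreover, $t^{p/q}\geq t\geq1/(16\sqrt n)\geq\delta^8$. Proposition~\ref{prop:general} now gives the claim, since $\lambda^{-2\tau}\leq1/\lambda=1+O(\log(qL)/L)$.
\end{proof}

\section{Proofs of lower bounds}\label{sec:lower}

\subsection{A general lower bound}
As in~\cite[Section 4.1]{Pat26}, we let $b\to0$ in $C(a,b)$. The constant $\kappa_{p,q}$ appears when the probability of projecting onto the vertex is tuned.

\begin{lemma}\label{lem:lower}
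Let $X\sim\mu$ and $u\in\bfS^{n-1}$. Suppose that $P(s)=\P\{\ip Xu>s|X|\}$ is continuous on $[0,1)$, that $P(0)>0$, and that $P(a)\leq a^p/L$ for some $a\in(0,1)$ and $L\geq3$. Then, for $1\leq p<q<\infty$,
\[
\A_{p,q}(\mu)\geq\Big(1-O\Big(\frac{\log L}L\Big)\Big)\,\kappa_{p,q}\,a^{-2\tau}.
\]
\end{lemma}

\begin{proof}
For the set $C(s,b)$, Lemma~\ref{lem:cap} gives
\[
\E f^p\leq b^p(s^p+P(s)),\qquad\E f^q\geq b^q\,\P\{\beta(X)\geq b\}.
\]
Letting $b\to0$, we obtain
\begin{equation}\label{eq:capratio}
\A_{p,q}(\mu)\geq\frac{w^{1/q}}{(1+w)^{1/p}}\,s^{-2\tau}\qquad\text{whenever }P(s)=ws^p>0 .
\end{equation}
Take $w=\max\{p/(q-p),1/L\}$. By continuity, $P(s)=ws^p$ for some $s\in(0,a]$. If $w=p/(q-p)$, the first factor in~\eqref{eq:capratio} equals $\kappa_{p,q}$. Otherwise $q>L$, and that factor is at least $L^{-1/L}(1+1/L)^{-1}$. This suffices, as $\kappa_{p,q}\leq1$.
\end{proof}

\subsection{Lower bounds on the sphere and in Gauss space}
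In this subsection, $X$ is a model vector and $u=e_1$.

\begin{proof}[Proof of Theorem~\ref{thm:small} (lower bound)]
By~\eqref{eq:tailL}, there is a universal constant $K$ such that
\begin{equation}\label{eq:choice}
a=\sqrt{p(L+K\log L)/n}\qquad\text{satisfies}\qquad\P\{\theta_1>a\}^{1/p}\leq\e^{-L/2}L^{-3}.
\end{equation}

\medskip\noindent
\underline{Case 1: $q\leq pL^3$.}
Here $a\geq\sqrt{p/n}\geq\e^{-L/2}L^{-3/2}$, so $\P\{\theta_1>a\}\leq a^p/L$. Since $X/|X|=\theta$, Lemma~\ref{lem:lower} gives the claim.

\medskip\noindent
\underline{Case 2: $q>pL^3$.}
Use the set $C(a,b)$ with $b=\sqrt{q/n}\,/L=\e^{-L/2}/L$, and note that $a^2\leq2b^2$. If $X_1\geq8b$ and $|X^\perp|\leq2$, then $\beta(X)\geq b$. By~\eqref{eq:tail}, this event has probability at least $\exp(-O(q/L^2))$. Lemma~\ref{lem:cap} gives
\[
\|f\|_q\geq(1-O(L^{-2}))\,b .
\]
On the other hand, $f\leq ab+X_1\1\{\theta_1>a\}$. By H\"older's inequality, \eqref{eq:D} and~\eqref{eq:choice},
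\[
\|f\|_p\leq ab+\|X_1\|_{pL}\,\P\{\theta_1>a\}^{(1-1/L)/p}\leq(1+O(L^{-2}))\,ab .
\]
Thus $\A_{p,q}(\mu)\geq(1-O(L^{-2}))/a$. This suffices, as $1/a\geq\kappa_{p,q}\,a^{-2\tau}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large} (lower bound)]
Fix $b\in I$, and let $\alpha$ attain $m_p(b)$. By~\eqref{eq:m}, $\alpha b\lesssim\sqrt p$, so $a=\alpha/\sqrt n\to0$. Use the set $C(a,b)$. Since $|\beta(X)-(X_1-a)|\leq2aD$, Lemma~\ref{lem:cap} gives $f\leq g_{a,b}(X_1)+2aD$. By~\eqref{eq:D}, \eqref{eq:couple} and~\eqref{eq:m},
\[
\sqrt n\,\|f\|_p\leq m_p(b)+o(\sqrt p)=(1+o(1))\,m_p(b).
\]
Next, fix $b'\in I$ with $b'>b$. For large $n$, we have $f=b$ on the event $\{X_1\geq b',\ |X^\perp|\leq2\}$, whose probability is $\omega(b')^{n/2+o(n)}$. Letting $b'\downarrow b$ gives $\liminf\|f\|_q\geq N(b)$. Therefore
\begin{equation}\label{eq:fixedb}
\A_{p,q}\geq(1-o(1))\,\frac{\sqrt n\,N(b)}{m_p(b)}\qquad\text{for each fixed }b\in I .
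\end{equation}

Since $p$ may vary with $n$, we must still pass to the supremum. Choose $b_n\in I$ with $\sqrt n\,N(b_n)/m_p(b_n)\sim W$. Along a subsequence, $b_n\to b_\infty\in[0,\infty]$. For every $K\geq1$, distinguishing between $\alpha\geq K\sqrt p$ and $\alpha<K\sqrt p$ shows that
\[
\frac{m_p(b)}{\sqrt p}\geq\min\Big\{Kb,\ \P\{Z\geq(K+1)\sqrt p\}^{1/p}\Big\}\geq\min\{Kb,c_K\},
\]
where $c_K>0$ does not depend on $p$ or $b$. Together with~\eqref{eq:W}, this excludes $b_\infty=0$. By~\eqref{eq:m} and~\eqref{eq:W}, $N(b_n)$ then has a positive limit; in particular $b_\infty<\infty$. For a fixed $b<b_\infty$, we have $m_p(b)\leq m_p(b_n)$ for large $n$. So~\eqref{eq:fixedb} gives $\A_{p,q}\geq(1-o(1))\,W\,N(b)/N(b_n)$. Let $b\uparrow b_\infty$.
\end{proof}

\subsection{Lower bound for log-concave measures}

\begin{proof}[Proof of Theorem~\ref{thm:lc} (lower bound)]
Put $L=\log n$ and $\varepsilon=4\log L/L$. Choose $u$ with $Q_u\leq(1+1/L)\,t_p(\mu)$, and let
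\[
s=(1+\varepsilon)Q_u,\qquad a=\frac{s}{(1-1/L)\sqrt n}.
\]
By~\eqref{eq:interp} with $\lambda=1/(1+\varepsilon)$,
\[
\P\{\ip Yu\geq s\}\leq\e^{\varepsilon}n^{-p(1+\varepsilon)/2}=\e^\varepsilon n^{-p/2}L^{-2p}.
\]
Now use~\eqref{eq:kls} with $r=pL$ and Markov's inequality, recalling that $p\leq n^{1/3}$. For a linear function this gives $Q_u\lesssim pL^{3/2}$, so that $a<1$. For the Euclidean norm it gives $\P\{|Y|<(1-1/L)\sqrt n\}\leq n^{-p}$. Since $a\geq1/(4\sqrt n)$,
\[
\P\{\ip Yu>a|Y|\}\leq\e^\varepsilon n^{-p/2}L^{-2p}+n^{-p}\leq a^p/L .
\]
Lemma~\ref{lem:lower} completes the proof, because $a\leq(1+O(\varepsilon))\,t_p(\mu)/\sqrt n$.
\end{proof}

\section{Proof of Corollary~\ref{cor:extremal}}\label{sec:cor}

For (i), take $a$ from~\eqref{eq:choice}. Then $a^2\sim p\log n/n$, and $\P\{\theta_1>a\}\leq a^p/L$ with $L=\log(n/q)$. Let $X\sim\mu$ be absolutely continuous. The function
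\[
u\mapsto\P\{\ip Xu>a|X|\}
\]
is continuous on $\bfS^{n-1}$, and its average is $\P\{\theta_1>a\}>0$. It takes this value at some $u$. Lemma~\ref{lem:lower} then gives $\A_{p,q}(\mu)\geq(1-o(1))\,\kappa_{p,q}\,a^{-2\tau}$, uniformly in $\mu$. By Theorem~\ref{thm:small}, $\gamma_n$ attains this bound asymptotically.

For (ii), let $Y\sim\mu$ be isotropic and log-concave, and put $\xi=\ip Yu$. Since $\E\xi^4\lesssim1$, conditioning on an event of probability $1-o(1)$ changes the mean and the variance of $\xi$ by $o(1)$, uniformly in $\mu$ and $u$. Given $\{\xi\leq Q_u\}$, the variable $Q_u-\xi$ is nonnegative and log-concave. The standard deviation of such a variable is at most its mean~\cite{KPB61}. Hence $t_p(\mu)\geq1-o(1)$. For the product of centered exponential laws, $\ip Y{-e_1}\leq1$, so $t_p(\mu)\leq1$. Theorem~\ref{thm:lc} now gives (ii).

For (iii), condition instead on $\{|\xi|\leq Q_u\}$. An even unimodal law on $[-Q_u,Q_u]$ has variance at most $Q_u^2/3$, so $t_p(\mu)\geq\sqrt3-o(1)$. For the uniform measure on $[-\sqrt3,\sqrt3]^n$, we have $t_p(\mu)\leq\sqrt3$. Again, Theorem~\ref{thm:lc} gives the claim. \qed

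\section{Additional remarks}\label{sec:remarks}

\begin{remark}[Sharpness of the error term]\label{rem:error}
Fix $1\leq p<q<\infty$, and let $s$ solve $\P\{\theta_1>s\}=\frac p{q-p}s^p$. By~\eqref{eq:tail}, $ns^2\sim p\log n$. In this range, $\P\{\theta_1>s\}\sim\e^{-ns^2/2}/(s\sqrt{2\pi n})$, and so
\[
ns^2=p\log n-(p+1)\log\log n+O_{p,q}(1).
\]
By~\eqref{eq:capratio}, for $\mu\in\{\sigma_{n-1},\gamma_n\}$,
\[
\A_{p,q}(\mu)\geq\Big(1+\Big(\frac{\tau(p+1)}p-o(1)\Big)\frac{\log\log n}{\log n}\Big)\,\kappa_{p,q}\Big(\frac n{p\log(n/q)}\Big)^\tau .
\]
Thus the error term in Theorem~\ref{thm:small} has the correct order.
\end{remark}

\begin{remark}[What remains open]
Our results are asymptotic: we do not compute $\A_{p,q}$ exactly in a fixed dimension. We also do not find its limit when $p\simeq n$ on the sphere, or when $p\simeq q\simeq n$ in Gauss space, where it stays bounded. In all other regimes, the proofs show that the sets $C(a,b)$, together with the ray, are asymptotically extremal for these two measures. For general isotropic log-concave measures, we obtain the sharp constant only for $q=n^{o(1)}$.
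\end{remark}

\end{document}
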